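# A short proof that weakly free regular semigroups exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveira proved that for every nonempty set $X$ there is a regular semigroup $\mathrm{FI}(X)$, weakly generated by $|X|$ idempotents, that maps onto every regular semigroup weakly generated by $|X|$ idempotents. We give a short, self-contained proof. A single recursion gives both the universal property and weak generation, and no structure theory of regular semigroups is used. The same proof covers generators that are not idempotent. We also recover Oliveira's presentation of $\mathrm{FI}(X)$, the solution of its word problem, and the embedding of every $\mathrm{FI}_m$ in $\mathrm{FI}_2$.

## 1. Introduction

An *inverse* of an element $s$ of a semigroup is an element $s'$ with $ss's=s$ and $s'ss'=s'$. A semigroup is *regular* if every element has an inverse. A regular semigroup is *weakly generated* by a subset $X$ if no proper regular subsemigroup contains $X$.

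**Theorem 1.** *Let $X$ be a nonempty set and let $I\subseteq X$. There is a regular semigroup $F=F(X,I)$ containing $X$, in which the elements of $I$ are idempotent, such that:*

*(a) every map $f$ from $X$ to a regular semigroup $S$ that sends $I$ to idempotents extends to a homomorphism $F\to S$;*

*(b) $F$ is weakly generated by $X$.*

*If $S$ is weakly generated by $f(X)$, the homomorphism in (a) is onto.*

The last sentence is immediate, since the image of $F$ is regular and contains $f(X)$.

### Previous work

The case $I=X$ is the main theorem of Oliveira [5]. His proof, in Sections 3–5 of that paper, has four stages.

1. He defines $\mathrm{FI}(X)$ by a presentation on infinitely many idempotents.
2. He converts words into walks, reduces the walks, and shows that the result is invariant under the defining relations.
3. He determines Green's relations and deduces that certain sandwich sets are singletons. This gives (b).
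4. He constructs "skeleton mappings" to obtain (a).

He later proved the case $I=\varnothing$, for one generator in [6] and in general in [7]. Those proofs follow the same plan with a considerably more intricate presentation. I know of no other proofs.

### What is new

The main contribution is the proof, which is complete in Section 2. Instead of presenting a semigroup by idempotents, we factor each generator as $pq^*$, where $p^*p=q^*q=1$, and compute with the factors. This has three effects.

- The semigroup is defined by rewriting rules that have no overlaps. There is no translation between words and walks, and no invariance to verify.
- The factors can be cancelled. One short cancellation argument (Lemma 3) replaces the study of Green's relations and sandwich sets. Part (b) then follows by running the proof of (a) inside $F$.
- An idempotent generator is simply the case $p=q$. So one proof gives the existence theorems of [5], [6] and [7], together with the mixed case $\varnothing\ne I\ne X$.

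Section 3 is not needed for Theorem 1. It proves uniqueness and recovers the presentation, canonical forms, embedding theorem and division results of [5]. We do not revisit the finer structure theory in [5]. No result of [5], [6] or [7] is used in any proof.

### Sources of the ideas

For $I=X$, the vertices of our graph are Oliveira's nested triples, and our rules are his "uplifting of rivers". The idea that weak generation comes from forced choices is also his. The normal form $uw^*$ is familiar from graph inverse semigroups [1], and the rules have the shape of subword reversing [2]. Formula (3) below is the standard factorization of a regular element through a split idempotent; see, for example, [8, Theorem 2.3].

## 2. Proof of Theorem 1

### 2.1. The semigroup

We build a directed graph level by level. Level $0$ consists of a root $o$. Every other vertex $v$ receives edges $p_v$ and $q_v$ from the preceding level, and there are no other edges.

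- Level $1$ has a vertex $v=v_x$ for each $x\in X$. The edges $p_v,q_v$ start at $o$. They are the same edge if $x\in I$, and distinct otherwise.
- For $n\ge2$, level $n$ has a vertex $v=[a,b]$ for each ordered pair of distinct edges $a\colon k\to i$ and $b\colon k\to j$ with a common start $k$ on level $n-2$. It receives two distinct edges $p_v\colon i\to v$ and $q_v\colon j\to v$.

Write $a^*$ for the edge $a$ traversed backwards. A *walk* is a sequence of consecutive *letters* $a$ or $a^*$, read from left to right. The empty walk at $v$ is written $1_v$, or just $1$. A *path* is a walk with no starred letters, possibly empty, and $u^*$ denotes the path $u$ traversed backwards.

We rewrite walks by the rules

$$
a^*a\ \longrightarrow\ 1,\qquad\qquad a^*b\ \longrightarrow\ p_vq_v^*\quad(a\ne b,\ v=[a,b]).\tag{1}
$$

Exactly one rule applies wherever a starred letter is immediately followed by an unstarred one. So the *reduced* walks, to which no rule applies, are the walks $uw^*$ with $u,w$ paths. Two walks are *equivalent* if they are connected by applications of the rules and their reverses.

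**Lemma 2.** *Every walk is equivalent to exactly one reduced walk.*

*Proof.* Each rule decreases the number of pairs consisting of a starred letter and an unstarred letter somewhere to its right. So rewriting terminates. Two different occurrences of left-hand sides cannot overlap, so rewriting them in either order gives the same walk. Newman's lemma [4] states that a terminating, locally confluent system has exactly one irreducible element in each equivalence class. ∎

Call the equivalence classes *arrows*, and let $C(i,j)$ be the set of arrows from $i$ to $j$. Arrows multiply by concatenation when their endpoints match, and equations between walks will mean equality of arrows. Inverses of arrows are defined as in a semigroup. We note two consequences of (1).

- **(i)** Every path $u$ satisfies $u^*u=1$. Hence $wu^*$ is an inverse of $uw^*$.
- **(ii)** A walk that begins with an unstarred letter, or ends with a starred letter, is not equal to $1$. Indeed, that letter survives reduction.

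Let $F$ be the semigroup of arrows represented by nonempty walks from $o$ to $o$. Such walks begin with an unstarred letter, so $F=C(o,o)\setminus\{1\}$. By (i), $F$ is regular.

Identify $x\in X$ with $p_vq_v^*\in F$, where $v=v_x$. These elements are distinct by Lemma 2. If $x\in I$, then $x=p_vp_v^*$ is idempotent.

**Lemma 3.** *If $p$ and $q$ are edges with the same end, then $qp^*$ is the only inverse of $pq^*$.*

*Proof.* Let the reduced walk $uw^*$ be an inverse of $pq^*$. Cancelling the outer factors in the two defining equations, by (i), gives

$$
(q^*u)(w^*p)=1,\qquad (w^*p)(q^*u)=1 .
$$

By (ii), the reduced form of $q^*u$ can neither begin with an unstarred letter nor end with a starred one. So $q^*u=1$, and then $w^*p=1$.

The path $u$ therefore has the same endpoints as $q$. Since each edge goes up one level, $u$ is a single edge. By (1), $q^*u=1$ now forces $u=q$. Likewise $w=p$. ∎

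### 2.2. Proof of (a)

Let $S^1$ be $S$ with a new identity adjoined. By recursion on the level, we define an idempotent $e_v\in S^1$ for each vertex $v$, and an element

$$
\varphi(z)\in e_iSe_j\quad\text{for each letter $z$ from $i$ to $j$.}\tag{2}
$$

Start with $e_o=1$. Now consider a vertex $v$ with incoming edges $p=p_v\colon i\to v$ and $q=q_v\colon j\to v$. Put

$$
s=\begin{cases}f(x)&\text{if }v=v_x,\\ \varphi(a^*)\varphi(b)&\text{if }v=[a,b].\end{cases}
$$

Then $s\in e_iSe_j$. **Choose an inverse $s'$ of $s$ in $e_jSe_i$.** One exists, because if $t$ is any inverse of $s$ then so is $e_jte_i$. If $p=q$, then $s=f(x)$ is idempotent, and we choose $s'=s$. Define

$$
e_v=\varphi(p)=\varphi(p^*)=ss',\qquad \varphi(q)=s',\qquad \varphi(q^*)=s.\tag{3}
$$

This is consistent when $p=q$, since all these values then equal $s$. Condition (2) holds because $s=e_ise_j=e_vs$ and $s'=e_js'e_i=s'e_v$.

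Put $\varphi(1_v)=e_v$, and extend $\varphi$ multiplicatively to nonempty walks. By (2), $\varphi$ respects all concatenations, including those with empty walks. At each vertex $v\neq o$, formula (3) gives

$$
\varphi(p^*p)=\varphi(q^*q)=e_v,\qquad \varphi(pq^*)=s .
$$

These equations say that $\varphi$ respects the rules (1) and sends each $x\in X$ to $f(x)$. So $\varphi$ induces a homomorphism $F\to S$ extending $f$. ∎

### 2.3. Proof of (b)

Let $S$ be a regular subsemigroup of $F$ containing $X$. Run the recursion of §2.2 with $f$ the inclusion and $S^1=S\cup\{1_o\}$. We show that every choice is forced, and that the resulting homomorphism $\varphi\colon F\to S$ fixes every element. This gives $S=F$.

Define a path $\alpha_v$ from $o$ to each vertex $v$ by $\alpha_o=1$ and $\alpha_v=\alpha_ip_v$, where $i$ is the start of $p_v$. For $z\in C(i,j)$ put

$$
\widehat z=\alpha_i\,z\,\alpha_j^*\in C(o,o).
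$$

By (i), the map $z\mapsto\widehat z$ preserves products. It is injective on each $C(i,j)$, because $z=\alpha_i^*\,\widehat z\,\alpha_j$. It is the identity on $F$. So it suffices to prove that

$$
\varphi(z)=\widehat z\quad\text{for every empty walk and every letter }z.\tag{4}
$$

This holds for $1_o$. Assume that it holds below the level of $v$, and use the notation of §2.2. Then $s=\widehat{pq^*}$, since either $s=x=pq^*$, or $s=\widehat{a^*b}$ and $a^*b=pq^*$.

By induction, $e_i=\alpha_i\alpha_i^*$ and $e_j=\alpha_j\alpha_j^*$. Hence

$$
s'=e_js'e_i=\widehat y,\qquad\text{where } y=\alpha_j^*\,s'\alpha_i\in C(j,i).
$$

As $\widehat y$ is an inverse of $\widehat{pq^*}$, injectivity shows that $y$ is an inverse of $pq^*$. Lemma 3 gives $y=qp^*$. Using $\alpha_v=\alpha_ip$, we obtain

$$
s=\alpha_vq^*\alpha_j^*=\widehat{q^*},\qquad
s'=\alpha_jq\,\alpha_v^*=\widehat q,\qquad
ss'=\alpha_v\alpha_v^*=\widehat{1_v}=\widehat p=\widehat{p^*}.
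$$

Comparison with (3) proves (4) at $v$. This completes the proof of Theorem 1. ∎

## 3. Complements

### 3.1. Uniqueness

**Proposition 4.** *The only endomorphism of $F$ fixing $X$ pointwise is the identity. Consequently, Theorem 1 determines $F$ up to a unique isomorphism fixing $X$ pointwise.*

*Proof.* Let $\eta$ be such an endomorphism, and put $\eta(1)=1$. Run the recursion of §2.2 with $S=F$ and $f$ the inclusion, obtaining $\varphi$. Applying $\eta$ to every chosen inverse gives another valid run, whose result is $\eta\circ\varphi$. By §2.3, both runs give the identity on $F$. So $\eta$ is the identity.

If $F'$ also satisfies Theorem 1, there are surjective homomorphisms $F\to F'\to F$ fixing $X$. Their composite is the identity, so they are mutually inverse. This holds for every choice of the two maps, so each is unique. ∎

### 3.2. Oliveira's presentation and its word problem

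From now on, $I=X$. The graph then has no parallel edges, by induction on the level: distinct edges $a,b$ with a common start have distinct ends, so $p_{[a,b]}$ and $q_{[a,b]}$ have distinct starts. A walk is therefore determined by its sequence of vertices.

Rename the vertex $o$ as $1$ and the vertex $v_x$ as $x$. Write a vertex $g=[a,b]$ as the triple $(g^l,g^c,g^r)$, where $a\colon g^c\to g^r$ and $b\colon g^c\to g^l$. The vertex set is then exactly the generating set $\mathrm G(X)$ of [5].

Oliveira defines $\mathrm{FI}(X)=P\setminus\{1\}$. Here $P$ is the monoid generated by the vertices, with the vertex $1$ as identity, subject to $g^2=g$ for all $g$ and to

$$
g^cg^lg=g=gg^rg^c,\qquad g^rg^cgg^cg^l=g^rg^cg^l
$$

for all $g$ of level at least $2$. Idempotency and the relations on the left imply $g^cg=g=gg^c$. So the displayed relations can be replaced by

$$
g^cg^lg=g=gg^rg^c,\qquad g^rgg^l=g^rg^cg^l.\tag{5}
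$$

A *mountain* is the vertex sequence of a reduced walk from the root to itself.

**Proposition 5.** *There is an isomorphism $F(X,X)\cong\mathrm{FI}(X)$ fixing $X$. Every element of $P$ is represented by exactly one mountain, which can be computed from any word representing it. Thus the word problem is decidable, given that equality in $X$ can be tested.*

*Proof.* For a walk $z$ with vertices $g_0,\dots,g_n$, put $\psi(z)=g_0\cdots g_n\in P$. The map $\psi$ preserves products because the generators are idempotent. It respects the second rule of (1) by (5). It respects the first rule because $x1x=x$ and, on higher levels,

$$
gg^lg=g(g^cg^lg)=g,\qquad gg^rg=(gg^rg^c)g=g.
$$

So $\psi$ is well defined on arrows.

To invert $\psi$ on $C(o,o)$, we define arrows $U_g\in C(o,g)$ and $D_g\in C(g,o)$. Put $U_1=D_1=1$, $U_x=p_x$ and $D_x=p_x^*$. For $g=[a,b]$ put

$$
U_g=U_{g^c}\,b\,q_g,\qquad D_g=p_g^*\,a^*D_{g^c}.
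$$

We claim that $D_gU_g=1$, and that $D_hU_g=d$ and $D_gU_h=d^*$ for each edge $d\colon h\to g$. This is clear on levels $0$ and $1$. For $g=[a,b]$, with $p=p_g$ and $q=q_g$, induction and $a^*b=pq^*$ give $D_gU_g=p^*a^*bq=1$ and

$$
\begin{aligned}
D_{g^r}U_g&=a^*bq=p, & D_gU_{g^r}&=p^*a^*a=p^*,\\
D_{g^l}U_g&=b^*bq=q, & D_gU_{g^l}&=p^*a^*b=q^*.
\end{aligned}
$$

This proves the claim.

Put $\theta(g)=U_gD_g$, so that $\theta(1)=1$ and $\theta(x)=x$. By the claim, $\theta(g)$ is idempotent, and every walk $z$ with vertices $g_0,\dots,g_n$ satisfies

$$
\theta(g_0)\cdots\theta(g_n)=U_{g_0}\,z\,D_{g_n}.\tag{6}
$$

Applying (6) to $bq$, to $p^*a^*$, and to both sides of $pq^*=a^*b$ verifies the three relations (5). So $\theta$ defines a homomorphism $P\to C(o,o)$.

By (6), $\theta\circ\psi$ is the identity on $C(o,o)$. By (5) and induction, $\psi(U_g)=\psi(D_g)=g$, so $\psi\circ\theta$ is the identity on $P$. Hence $P\cong C(o,o)$, and removing the identity gives $\mathrm{FI}(X)\cong F$.

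The remaining assertions follow from Lemma 2. To find the mountain of a word, apply $\theta$ to its letters and reduce by (1). ∎

### 3.3. Two idempotents suffice

Write $\mathrm{FI}_m$ for $F(X,X)$ when $|X|=m$, and $\Gamma_m$ for its graph.

**Proposition 6.** *For every positive integer $m$, the semigroup $\mathrm{FI}_m$, even with an identity adjoined, embeds in $\mathrm{FI}_2$.*

*Proof.* Let $a$ be an edge into $v$ whose start has $d$ outgoing edges. It gives rise to $2(d-1)$ edges out of $v$, namely $p_{[a,b]}$ and $q_{[b,a]}$ for $b\ne a$. For $v\ne o$, every edge out of $v$ arises exactly once in this way.

So each vertex on level $n$ of $\Gamma_2$ has $d_n$ outgoing edges, where $d_0=d_1=2$ and $d_n=4(d_{n-1}-1)$ for $n\ge2$. These numbers are unbounded. Choose a vertex $v\ne o$ of $\Gamma_2$ and $m$ distinct edges out of it.

Define a graph map $\iota\colon\Gamma_m\to\Gamma_2$ as follows. Send the root to $v$, and the $m$ edges out of the root to the chosen edges. Then send $g=[a,b]$ to $[\iota a,\iota b]$, and $p_g,q_g$ to $p_{\iota g},q_{\iota g}$. By induction on the level, $\iota$ is well defined and injective.

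The map $\iota$ sends rules to rules and reduced walks to reduced walks. By Lemma 2, it embeds the monoid $C(o,o)$ of $\Gamma_m$ in the monoid $C(v,v)$ of $\Gamma_2$. Finally, $z\mapsto\widehat z$ embeds $C(v,v)$ in $\mathrm{FI}_2$. ∎

**Corollary 7.** *Every regular semigroup weakly generated by finitely many idempotents is a homomorphic image of a regular subsemigroup of $\mathrm{FI}_2$. Every finite semigroup is a homomorphic image of a subsemigroup of $\mathrm{FI}_2$.*

*Proof.* The first statement combines Theorem 1 and Proposition 6. The second follows from the first and Howie's theorem [3] that every finite semigroup embeds in a finite regular semigroup generated by idempotents. ∎
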